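# A short proof of the Silberman–Venkatesh microlocal lift theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silberman and Venkatesh lifted non-degenerate quantum limits on $\Gamma\backslash G/K$, equivariantly, to $A$-invariant measures on $\Gamma\backslash G$. We deduce their theorem from one integration by parts and one elementary identity for the Killing form. The same two formulas give both positivity and $A$-invariance, so the construction of differential equations from the centre of the enveloping algebra is not needed. The proof gives rates, and it requires only that the distance from the spectral parameter to the walls tend to infinity.

## 1. Introduction

Let $G$ be a connected non-compact semisimple Lie group with finite centre. Fix a Cartan involution $\theta$, with $\mathfrak g=\mathfrak k\oplus\mathfrak p$, and an Iwasawa decomposition $G=NAK$. Put $M=Z_K(A)$. Let $B$ be the Killing form and $\Sigma$ the set of restricted roots.

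Let $\Gamma<G$ be a lattice, and give $X=\Gamma\backslash G$ and $Y=X/K$ their natural probability measures. The group $G$ acts on functions on $X$ by right translation, $(xg)(y)=g(yx)$, and $\mathfrak g$ acts by the derived action.

An *eigenfunction* is a joint eigenfunction $\psi\in L^2(Y)$ of the invariant differential operators of $G/K$, with $\|\psi\|=1$. It has a spectral parameter $\lambda\in\mathfrak a_{\mathbb C}$, defined up to the Weyl group (see §2). In the notation of [SV], $\nu=iB(\lambda,\cdot)$.

For simple $G$, a sequence of eigenfunctions is *non-degenerate* if $\lambda_n\to\infty$ and every limit point of $\lambda_n/\|\lambda_n\|$ is regular. For semisimple $G$ this is required in each non-compact simple factor [SV, §3.3, §5.1].

**Theorem 1** (Silberman–Venkatesh [SV, Theorem 1.6]). *Let $(\psi_n)$ be a non-degenerate sequence of eigenfunctions. There are distributions $\mu_n$ on $X$ and smooth unit vectors $\tilde\psi_n\in L^2(X)$ such that, with $\sigma_n=|\tilde\psi_n|^2dx$:*

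1. *$\mu_n$ projects to the measure $|\psi_n|^2dy$ on $Y$.*
2. *$\sigma_n(g)-\mu_n(g)\to0$ for every $g\in C_c^\infty(X)$.*
3. *Every weak-∗ limit of the $\sigma_n$ is $A$-invariant.*
4. *If an endomorphism $e$ of $C^\infty(X)$ commutes with $G$ and $e\psi_n=c\psi_n$, then $e\tilde\psi_n=c\tilde\psi_n$.*

The original statement allows passage to a subsequence and assumes that $e$ is bounded. We need neither.

### Previous proofs

The construction is due to Zelditch [Z] and Wolpert [W] for hyperbolic surfaces, and to Lindenstrauss [L] for quotients of products of hyperbolic planes. The general proof in [SV] has two independent halves.

* *Positivity* [SV, §3] uses integration by parts, the Stone–Weierstrass theorem, truncation in $K$-types and a diagonal argument. Assertion 2 is proved there for $K$-finite $g$.
* *Invariance* [SV, §4] builds differential operators annihilating $\mu_n$ from the centre of $U(\mathfrak g_{\mathbb C})$. This uses a Poincaré–Birkhoff–Witt case analysis with degree bounds, the Harish-Chandra isomorphism, and the differentials of Weyl-invariant polynomials.

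Bunke and Olbrich [BO] adapted this approach to vector bundles. Silberman [S] extended it to degenerate sequences. He obtained invariance under the subgroup $A_1\subset A$ fixed by the Weyl stabilizer of $\lim\lambda_n/\|\lambda_n\|$. Lifts based on pseudodifferential calculi were developed by Anantharaman and Silberman [AS] and by Hansen, Hilgert and Schröder [HHS]. Nelson and Venkatesh [NV] obtain related invariant measures from a general operator calculus for unitary representations.

### What is new

We keep the distribution defined in [SV] and their idea of integrating by parts in the compact model. We also keep the idea, from [W] and [SV], of using the square root of an approximate delta function.

The new point is that **invariance follows from the same integration by parts as positivity**. The link is identity (7) below. It replaces the whole of [SV, §4] by a few lines. Together with Taylor's formula, it also replaces the Stone–Weierstrass and diagonal arguments. No symbol calculus is used, and simple and semisimple groups are treated together.

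The result is an estimate for a single eigenfunction. Write $|g|_s$ for the largest sup norm of the derivatives of $g$ of order at most $s$, taken along a fixed basis of $\mathfrak g$. Put $d=\lfloor\frac12\dim N\rfloor+4$. All implied constants depend only on $G$ and on fixed choices such as this basis. In particular, they do not depend on $\lambda$.

**Theorem 2.** *Let $\psi$ be an eigenfunction with parameter $\lambda$, and suppose that*
$$h^{-1}:=\min_{\alpha\in\Sigma}|\alpha(\operatorname{Re}\lambda)|\ge1 .$$
*There are a distribution $\mu$ on $X$ and a unit vector $\tilde\psi\in L^2(X)$, which is a finite linear combination of $G$-translates of $\psi$, such that for all $g\in C_c^\infty(X)$ and $H\in\mathfrak a$:*

* (i) *$\mu(g)=\int_X g|\psi|^2$ if $g$ is $K$-invariant;*
* (ii) *$|\mu(Hg)|\ll h\,\|H\|\,|g|_d$;*
* (iii) *$\left|\int_X g|\tilde\psi|^2-\mu(g)\right|\ll h^{1/(2d)}|g|_d$.*

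It follows that Theorem 1 holds whenever $\min_\alpha|\alpha(\operatorname{Re}\lambda_n)|\to\infty$, however slowly. To my knowledge this extension is also new. For example, take $G=\mathrm{SL}_3(\mathbb R)$ and parameters
$$\lambda_n=\operatorname{diag}(n+\log n,\;n-\log n,\;-2n)+O(1).$$
These are degenerate in the sense of [SV], and the group $A_1$ of [S] is one-dimensional. Theorem 2 gives invariance under all of $A$.

## 2. Standard facts

Apart from Sobolev embedding on a compact manifold, we use only the following textbook material.

**Roots.** Write $kZ$ for $\operatorname{Ad}(k)Z$. We have $\mathfrak g=\bigoplus_{\beta\in\Sigma\cup\{0\}}\mathfrak g_\beta$, and the projections $\operatorname{pr}_\beta$ commute with $M$. With respect to $B$, we have $\mathfrak k\perp\mathfrak p$ and $\mathfrak n^\perp=\mathfrak g_0+\mathfrak n$. Moreover $\mathfrak k\cap\mathfrak n^\perp=\mathfrak m$, and the normalizer of $\mathfrak n$ in $K$ is $M$. For $0\ne U\in\mathfrak g_\alpha$ with $\alpha\in\Sigma$, the bracket $[U,\theta U]$ is a non-zero multiple of the vector in $\mathfrak a$ dual to $\alpha$. Hence these brackets span $\mathfrak a$.

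**Principal series** [K, Ch. VII]. Let $F=M\backslash K$, with base point $o$ and invariant probability measure. Its dimension is $\dim N$. We also write $|\cdot|_s$ for the $C^s$ norm on $F$.

Let $\rho$ be the half-sum of the positive roots, with multiplicities. Extend a function $f$ on $F$ to $G$ by
$$f(ne^Hk)=e^{iB(\lambda,H)+\rho(H)}f(k).$$
Right translation then defines a representation $\pi_\lambda$ on $L^2(F)$, which is unitary for $\lambda\in\mathfrak a$. The group $K$ acts by right translation on $F$, independently of $\lambda$.

Differentiate $f(ke^{tZ})=f(e^{t\,kZ}k)$ at $t=0$. Since $B(\lambda,\cdot)$ vanishes on $\mathfrak n+\mathfrak k$, we get, for smooth $f$,
$$
\begin{aligned}
(\pi_\lambda(Z)f)(k)&=iB(k^{-1}\lambda,Z)f(k)+(\pi_0(Z)f)(k) &&(Z\in\mathfrak g),\\
(\pi_\lambda(Z)f)(o)&=\big(iB(\lambda,Z)+\rho(Z)\big)f(o) &&(Z\in\mathfrak a+\mathfrak n).
\end{aligned}\tag{1}
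$$
Here $\rho$ is extended by zero on $\mathfrak n$, and $\pi_0(Z)$ is a first-order differential operator independent of $\lambda$.

**Spherical functions** [H, Ch. IV, §§2, 4, 8]. Put $\varphi_\lambda(x)=\langle\pi_\lambda(x)1,1\rangle$. Then:

* $\varphi_\lambda=\varphi_{\lambda'}$ if and only if $\lambda$ and $\lambda'$ are Weyl conjugate.
* $\overline{\varphi_\lambda(x^{-1})}=\varphi_{\bar\lambda}(x)$.
* If $\varphi_\lambda$ is bounded, then $\operatorname{Im}\lambda$ lies in a fixed compact set.
* Every eigenfunction satisfies $\int_K\psi(ykx)\,dk=\varphi_\lambda(x)\psi(y)$ for some $\lambda$. This is its spectral parameter.

Multiplying the last formula by $\overline{\psi(y)}$ and integrating over $X$ gives
$$\langle x\psi,\psi\rangle=\varphi_\lambda(x).\tag{2}$$
Hence $\operatorname{Im}\lambda=O(1)$, and $\bar\lambda=w\lambda$ for some $w$ in the Weyl group. This $w$ fixes $\operatorname{Re}\lambda$. So if $\operatorname{Re}\lambda$ is regular, then $w=1$ and $\lambda$ is real.

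## 3. Proof of Theorem 2

As just noted, $\lambda$ is real. After applying a Weyl element we may assume that
$$\alpha(\lambda)\ge h^{-1}\quad\text{for every positive root }\alpha .$$

Write $\pi=\pi_\lambda$. By (2), the assignment $\pi(x)1\mapsto x\psi$ preserves inner products, so it extends to an isometry between the closed linear spans. Extend it by zero on the orthogonal complement. This gives a $G$-equivariant map
$$R:L^2(F)\to L^2(X),\qquad \|R\|\le1,\qquad R1=\psi,$$
whose image is the closed span of the translates of $\psi$.

Throughout this section, $f\in C^\infty(F)$, and $g$ is any smooth function on $X$ with all $|g|_s$ finite. In particular, $g=1$ is allowed.

### Step 1. The distribution

Put $T_gf=R^*(g\cdot Rf)$. Then $\|T_g\|\le|g|_0$, and $\pi(x)T_g=T_{xg}\,\pi(x)$ for $x\in G$. Differentiating gives
$$\pi(Z)T_gf=T_{Zg}f+T_g\,\pi(Z)f\qquad(Z\in\mathfrak g).\tag{3}$$

Iterate (3) with $Z\in\mathfrak k$, where $\pi(Z)$ does not depend on $\lambda$. For every $s$, the derivatives of $T_gf$ of order at most $s$ then have $L^2$ norm $\ll_s|g|_s|f|_s$. By Sobolev embedding $T_gf$ is smooth. Since $d-2>1+\frac12\dim F$, we also get
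$$|T_gf|_1\ll|g|_{d-2}\,|f|_{d-2}.\tag{4}$$

Define
$$\Lambda(g,f)=(T_gf)(o),\qquad \mu(g)=\Lambda(g,1).$$
By (4), $\mu$ is a distribution. It is the lift of [SV, Definition 3.3].

If $g$ is $K$-invariant, then so is $T_g1$, which is therefore constant. Thus $\mu(g)=\langle T_g1,1\rangle=\langle g\psi,\psi\rangle$. This proves (i).

### Step 2. Integration by parts

For a smooth map $W:F\to\mathfrak g_{\mathbb C}$, define a function on $F$ by
$$q_W(k)=B\big(\lambda-k^{-1}\lambda,\;W(k)\big).$$
Fix a basis $(Z_j)$ of $\mathfrak a+\mathfrak n$, and write $W\equiv\sum_jw_jZ_j$ modulo $\mathfrak k_{\mathbb C}$, with $w_j\in C^\infty(F)$. Since $\lambda-k^{-1}\lambda\in\mathfrak p$ is orthogonal to $\mathfrak k$,
$$q_W(k)=\sum_jB(\lambda-k^{-1}\lambda,Z_j)\,w_j(k).$$

Let $D_j=\pi_0(Z_j)-\rho(Z_j)$. These first-order operators do not depend on $\lambda$. By the second line of (1),
$$(D_jf)(o)=0\quad\text{for every }f.\tag{5}$$

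Evaluate (3) at $o$, with $Z=Z_j$ and $f=w_j$. Use the second line of (1) on the left and the first line on the right. Summing over $j$ gives
$$\boxed{\;i\Lambda(g,q_W)=\sum_j\Big(\Lambda(Z_jg,w_j)+\Lambda(g,D_jw_j)\Big).\;}\tag{6}$$

### Step 3. Two choices of $W$

**Lemma.**

* (a) *If $f(o)=0$, then $f=q_W$ for some $W$ with $|W|_{d-1}\ll h|f|_d$.*
* (b) *For each $H\in\mathfrak a$ there is a $W$, linear in $H$ and independent of $\lambda$, with $W(o)=H$ and $q_W=0$.*

*Proof.* For $V\in\mathfrak g$ and $\beta\in\Sigma\cup\{0\}$, put
$$V^\beta(k)=k^{-1}\operatorname{pr}_\beta(kV).$$
This is a smooth map $F\to\mathfrak g$, independent of $\lambda$. As $V$ varies, $V^\beta(k)$ runs through $k^{-1}\mathfrak g_\beta$.

Let $U\in\mathfrak g_\alpha$. Then $[\lambda,U]=\alpha(\lambda)U$ and $[k^{-1}\lambda,V^\beta(k)]=\beta(\lambda)V^\beta(k)$. By invariance of $B$,
$$B\big(\lambda-k^{-1}\lambda,[U,V^\beta]\big)=B\big([\lambda,U],V^\beta\big)+B\big(U,[k^{-1}\lambda,V^\beta]\big).$$
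In other words,
$$\boxed{\;q_{[U,V^\beta]}=\big(\alpha(\lambda)+\beta(\lambda)\big)\,B(U,V^\beta).\;}\tag{7}$$

(b) Take $\beta=-\alpha$, $V=\theta U$ and $W=[U,V^\beta]$. Then $q_W=0$ by (7), and $W(o)=[U,\theta U]$. Choose a basis of $\mathfrak a$ consisting of such brackets and extend linearly.

(a) Take $\alpha$ positive and $\beta$ positive or zero. Let $U$ and $V$ run through fixed bases of $\mathfrak g_\alpha$ and $\mathfrak g$. This gives finitely many real functions $c_l=B(U,V^\beta)$ on $F$, independent of $\lambda$. Since $\alpha(\lambda)+\beta(\lambda)\ge h^{-1}$, identity (7) shows that
$$c_l=q_{W_l}\quad\text{with}\quad|W_l|_{d-1}\ll h.$$

*The common zero set of the $c_l$ is $\{o\}$.* Indeed, they all vanish at $k$ exactly when $k\mathfrak n\perp\mathfrak g_0+\mathfrak n$. This means $k\mathfrak n=\mathfrak n$, that is, $k\in M$.

*Their differentials span $T_o^*F$.* Take $\beta=0$, $V\in\mathfrak a$ and $S\in\mathfrak k$. Since $\operatorname{pr}_0[S,V]=0$,
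$$\frac{d}{dt}\Big|_{t=0}B\big(U,V^0(e^{tS})\big)=-B(U,[S,V])=-\alpha(V)B(U,S).$$
If all these numbers vanish, then $S\in\mathfrak k\cap\mathfrak n^\perp=\mathfrak m$, as required.

These two properties let us write
$$f=\sum_lf_lc_l\quad\text{with}\quad|f_l|_{d-1}\ll|f|_d.$$
Near $o$, some of the $c_l$ form a coordinate system $c$, and we use $f(c)=\sum_l c_l\int_0^1(\partial_lf)(tc)\,dt$. Away from $o$, we use $f_l=fc_l/\sum_m c_m^2$. A fixed cutoff function joins the two expressions. Now take $W=\sum_lf_lW_l$. ∎

### Step 4. Invariance

Apply part (a) of the Lemma to $f-f(o)$ and insert the resulting $W$ in (6). By (4), the right side of (6) is $O(|g|_{d-1}|W|_{d-1})$. So for every $f$,
$$\Lambda(g,f)=f(o)\,\mu(g)+O\big(h\,|g|_{d-1}|f|_d\big).\tag{8}$$

Now insert the $W$ of part (b) in (6). The left side is zero. Evaluate each term on the right by (8):
$$0=\sum_jw_j(o)\,\mu(Z_jg)+\sum_j(D_jw_j)(o)\,\mu(g)+O\big(h\,\|H\|\,|g|_d\big).$$
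The first sum equals $\mu(Hg)$, because $W(o)=H$. The second sum vanishes by (5). This proves (ii).

### Step 5. Positivity

For $k\in K$ we have $(T_gf)(k)=\Lambda(kg,\pi(k)f)$, and in particular $(T_g1)(k)=\mu(kg)$. Translation by $K$ changes our norms by bounded factors. So (8) gives, uniformly in $k$,
$$(T_gf)(k)=f(k)\,(T_g1)(k)+O\big(h\,|g|_d|f|_d\big).\tag{9}$$

Put $\varepsilon=h^{1/(2d)}$. Rescale a fixed bump function to get $f$ with $\|f\|_{L^2}=1$, supported within distance $O(\varepsilon)$ of $o$, and satisfying
$$|f|_d\ll\varepsilon^{-d-\frac12\dim F}\le\varepsilon^{1-2d}=\varepsilon/h.$$
By (4), we have $T_g1=\mu(g)+O(\varepsilon|g|_d)$ on the support of $f$. Pairing (9) with $f$ therefore gives
$$\int_Xg\,|Rf|^2=\langle T_gf,f\rangle=\mu(g)+O(\varepsilon|g|_d).\tag{10}$$

Since $\mu(1)=1$, taking $g=1$ shows that $\|Rf\|=1+O(\varepsilon)$. Also, $Rf$ lies in the closed span of the translates of $\psi$. Hence some finite linear combination $\tilde\psi$ of these translates satisfies $\|\tilde\psi\|=1$ and $\|\tilde\psi-Rf\|\ll\varepsilon$. Replacing $Rf$ by $\tilde\psi$ changes the left side of (10) by $O(\varepsilon|g|_0)$. This proves (iii) and completes the proof of Theorem 2. ∎

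## 4. Proof of Theorem 1

Let $(\psi_n)$ be non-degenerate. Fix a root $\alpha$, and let $\lambda_n'$ be the component of $\lambda_n$ in the simple factor to which $\alpha$ belongs. Since $\operatorname{Im}\lambda_n'$ is bounded, the limit points of $\lambda_n'/\|\lambda_n'\|$ are real. They are regular by hypothesis. Hence $|\alpha(\operatorname{Re}\lambda_n)|/\|\lambda_n'\|$ is bounded away from zero for large $n$, and so
$$\min_{\alpha\in\Sigma}|\alpha(\operatorname{Re}\lambda_n)|\to\infty.$$
This is the only consequence of non-degeneracy that we use.

Theorem 2 now supplies $\mu_n$ and $\tilde\psi_n$ for all large $n$, with $h_n\to0$. For the finitely many remaining $n$, take $\tilde\psi_n=\psi_n$ and $\mu_n=|\psi_n|^2dx$.

Assertions 1 and 2 follow from (i) and (iii).

Let $\sigma_\infty$ be a weak-∗ limit of the $\sigma_n$. By (ii), and by (iii) applied to $Hg$, we have $\sigma_\infty(Hg)=0$ for all $H\in\mathfrak a$ and $g\in C_c^\infty(X)$. Hence
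$$\frac{d}{dt}\,\sigma_\infty(e^{tH}g)=\sigma_\infty\big(H(e^{tH}g)\big)=0,$$
which proves assertion 3.

Finally, $\tilde\psi_n=\sum_mb_m\,x_m\psi_n$ is a finite sum with $b_m\in\mathbb C$ and $x_m\in G$. If $e$ commutes with $G$ and $e\psi_n=c\psi_n$, then
$$e\tilde\psi_n=\sum_mb_m\,x_m(e\psi_n)=c\tilde\psi_n.$$
This proves assertion 4. ∎

**Remark (reductive groups).** In [SV, §5.1] the theorem is extended to linear connected reductive $G$ and eigenfunctions with a unitary central character $\omega$. The measures then live on $Z(G)\Gamma\backslash G$. The proof above covers this case too. Apply it to the derived group of $G$ acting on $L^2(X,\omega)$, with test functions on $Z(G)\Gamma\backslash G$. The centre acts trivially on that space, so the limits are invariant under all of $A$.
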